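\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{A covering number three theorem for exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s-Ko-Rado and Hilton-Milner bounds are known to hold unchanged for self-annihilating subspaces of $k$-forms. We show that the agreement between sets and forms ends there. For large $k$ and every $n>2k$, we find the maximum dimension of a self-annihilating subspace that no $2$-form annihilates. It exceeds Frankl's bound for intersecting families of covering number three. We also prove an exterior Erd\H{o}s-Lov\'asz theorem, and show that the classical bound $k^k$ fails by a factor of at least $k^{(1-o(1))k}$.
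\end{abstract}
\maketitle

\section{Introduction}

The \emph{covering number} $\tau(\cF)$ of a set family is the least size of a set meeting all its members. The largest intersecting families with $\tau\geq1$ and $\tau\geq2$ were found by Erd\H{o}s, Ko, and Rado \cite{EKR} and by Hilton and Milner \cite{HM}. Frankl \cite{F80} settled the next case for $n$ large in terms of $k$. The full range came four decades later \cite{FW}; see also \cite{Ku}.

\begin{thm}[Frankl; Frankl and Wang]\label{thm:FW}
Let $k\geq7$ and $n>2k$. The largest intersecting family $\cF\subseteq\binom{[n]}k$ with $\tau(\cF)\geq3$ has size
\[
g(n,k)=\tbinom{n-1}{k-1}-\tbinom{n-k}{k-1}-\tbinom{n-k-1}{k-1}+\tbinom{n-2k}{k-1}+\tbinom{n-k-2}{k-3}+3.
\]
\end{thm}

At the other extreme, Erd\H{o}s and Lov\'asz \cite{EL} showed that an intersecting family of $k$-sets with $\tau=k$ has at most $k^k$ members. This is sharp up to a subexponential factor \cite{FWYZ}. For $k=3$ the maximum is $10$.

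Our subject is the linear version of these problems.

\begin{notation}
Let $V$ be an $n$-dimensional vector space over any field. For a subspace $L\subseteq\ext^kV$, put $\Ann L=\{y\in\ext V:y\wedge L=0\}$. We call $L$ \emph{self-annihilating} if $L\subseteq\Ann L$. The \emph{covering number} $\tau(L)$ is the least degree of a nonzero element of $\Ann L$.
\end{notation}

The span of the monomials $e_S$ with $S\in\cF$ has covering number $\tau(\cF)$, and is self-annihilating exactly when $\cF$ is intersecting. Scott and Wilmer \cite{SW} and Woodroofe \cite{W} extended the Erd\H{o}s-Ko-Rado bound to all self-annihilating subspaces. Bulavka, Gandini, and Woodroofe \cite{BGW} extended the Hilton-Milner bound to those with $\tau\geq2$. In both cases, monomial subspaces are optimal.

Our main theorem solves the case $\tau\geq3$, where they are not. Let
\[
h(n,k)=\binom{n-1}{k-1}-2\binom{n-k-1}{k-1}+\binom{n-2k-1}{k-1}+2.
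\]

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that if $k\geq k_0$ and $n>2k$, then every self-annihilating $L\subseteq\ext^kV$ with $\tau(L)\geq3$ has $\dim L\leq h(n,k)$. For all $k\geq3$ and $n>2k$, some such $L$ has dimension $h(n,k)$.
\end{thm}

The difference $h(n,k)-g(n,k)=\binom{n-k-2}{k-2}-\binom{n-2k-1}{k-2}-1$ is always positive. For fixed $k$, the coefficient of $\binom n{k-3}$ rises from $k^2-k+1$ to $k^2$. The number $h(n,k)$ counts two \emph{disjoint} $k$-sets together with the $k$-sets that meet both and contain a further fixed point. That family is not intersecting. In the exterior algebra, however, the two disjoint sets can collide, and the limit is self-annihilating.

Collisions have a much greater effect at larger covering numbers. Write $m(k)$ for the supremum of $\dim L$ over all $V$ and all self-annihilating $L\subseteq\ext^kV$ with $\tau(L)=k$.

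\begin{thm}\label{thm:EL}
Let $1\leq t\leq k\leq n/2$. If $L\subseteq\ext^kV$ is self-annihilating and $\tau(L)\geq t$, then $\dim L\leq(2k+2)^{2^{t-1}}\binom n{k-t}$. Moreover, $m(3)\geq11$ and
\[
k^{(2-o(1))k}\leq m(k)\leq(2k+2)^{2^{k-1}}.
\]
\end{thm}

We do not determine the growth of $m(k)$, nor the maximum in Theorem~\ref{thm:main} for $k<k_0$.

Since the extremal subspace is not monomial, Theorem~\ref{thm:main} cannot be reduced to Theorem~\ref{thm:FW} by shifting. Our strategy is to follow the annihilator along a chain of generic quotients of $V$, recording how much fails to lift at each step. These counts are versions of the exterior generic annihilator numbers \cite{MS}. Our lifting arguments are modelled on Green's lifting of common factors from a generic hyperplane section; see \cite{Fl}. We first show that a large subspace is almost divisible by a $1$-form, using a quantitative form of a degeneration step from \cite{BGW}. An exact cross-annihilating bound then finishes the proof.

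Section~\ref{sec:prelim} collects background, and Section~\ref{sec:quot} develops generic quotients. Section~\ref{sec:cross} contains the construction and the cross-annihilating bound. Theorems~\ref{thm:main} and \ref{thm:EL} are proved in Sections~\ref{sec:main} and \ref{sec:EL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of sets}
For $S=\{s_1<\dots<s_k\}$ and $T=\{t_1<\dots<t_k\}$, write $T\preceq S$ if $t_i\leq s_i$ for all $i$. A family is \emph{shifted} if it is closed downward under $\preceq$. We use the following form \cite{KZ} of Frankl's degree theorem \cite{F87}.

\begin{thm}[Kupavskii and Zakharov]\label{thm:KZ}
Let $n>2k$ and $3\leq u\leq k$, and let $\cF\subseteq\binom{[n]}k$ be intersecting. If every point is avoided by at least $\binom{n-u-1}{k-u}$ members, then
$|\cF|\leq\binom{n-1}{k-1}+\binom{n-u-1}{k-u}-\binom{n-u-1}{k-1}$.
\end{thm}

\subsection{Exterior algebras}
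For a vector or subspace $U$ of $V$, let $(U)$ be the ideal it generates, and let $L/U$ be the \emph{image} of $L$ in $\ext(V/U)$. Recall that $e\wedge y=0$ exactly when $y\in(e)$.

Dimensions and covering numbers are unchanged by field extension. For upper bounds we therefore work over an algebraically closed field of infinite transcendence degree. A choice is \emph{generic} if its coordinates are algebraically independent over all data chosen before it.

\subsection{Initial families}
Given a basis and a monomial order, the leading monomials of $L$ index a family of $\dim L$ sets. If $K\wedge L=0$, the families of $K$ and $L$ are cross-intersecting \cite{SW}.

Take a generic basis $e_1,\dots,e_n$, and let the colexicographically first monomial of a form lead. The resulting family $\Delta(L)$ is shifted \cite{AHH,Ka}. Put $U_m=\langle e_{m+1},\dots,e_n\rangle$, $V_m=V/U_m$, and $L_m=L/U_m$. The choice of order gives
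\[
\Delta(L_m)=\Delta(L)\cap\tbinom{[m]}k .
\]
We use the notation $V_m$ and $L_m$ for any generic quotient of dimension $m$.

\section{Generic quotients}\label{sec:quot}

\subsection{Counting annihilators}
Let $0\neq B\subseteq\ext^kV$. For $m\geq k$, put
\[
a_m(j)=\dim(\Ann B_m)_j,\qquad r_m(j)=\tbinom mj-a_m(j).
\]
If $V_{m-1}=V_m/e$, the projection $\Ann B_m\to\Ann B_{m-1}$ has kernel $e\wedge\Ann B_{m-1}$. Let $\alpha_m(j)\geq0$ be the dimension of its cokernel in degree $j$. Then
\begin{equation}\label{eq:rec}
r_m(j)=r_{m-1}(j)+r_{m-1}(j-1)+\alpha_m(j).
\end{equation}
As $B_k=\ext^kV_k$, iteration gives
\begin{equation}\label{eq:sum}
r_n(d)=\binom{n-k}d+\sum_{m>k}\sum_{j}\alpha_m(j)\binom{n-m}{d-j}.
\end{equation}
The perfect pairing into $\ext^mV_m$ gives $r_m(m-k)=\dim B_m$, so
\begin{equation}\label{eq:top}
\alpha_m(m-k)=\dim B_m-\dim B_{m-1}.
\end{equation}
Also $a_k(1)=k$ and $a_m(1)=a_{m-1}(1)-\alpha_m(1)$.

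\subsection{Lifting annihilators}

\begin{lem}\label{lem:glue}
Let $\dim T\geq d+3$. Suppose that each generic $e\in T$ determines a $(d+1)$-dimensional subspace $\Pi_e\ni e$, and that $\dim(\Pi_e\cap\Pi_f)\geq d$ for generic $e,f$. Then some $d$-dimensional subspace lies in $\Pi_g$ for all generic $g$.
\end{lem}

\begin{proof}
Choose $e,f,g$ generic. Both $\Pi_g\cap\Pi_e$ and $\Pi_g\cap\Pi_f$ are hyperplanes of $\Pi_g$. If they differed, $g$ would lie in the proper subspace $\Pi_e+\Pi_f$. So both equal $\Pi_e\cap\Pi_f$.
\end{proof}

\begin{lem}\label{lem:one}
If $k+2\leq m<n$ and $\alpha_m(1)=0$, then $\alpha_{m+1}(1)=0$.
\end{lem}

\begin{proof}
Let $d=a_m(1)=a_{m-1}(1)\leq k$ and $T=V_{m+1}$. For generic $e\in T$, the space $\Pi_e=\{v:e\wedge v\wedge B_{m+1}=0\}$ has dimension $d+1$. Both $\Pi_e$ and $\Pi_f$ lie in $\{v:e\wedge f\wedge v\wedge B_{m+1}=0\}$, of dimension $d+2$. Lemma~\ref{lem:glue} gives a $d$-dimensional $A$ with $g\wedge A\wedge B_{m+1}=0$ for generic $g$. Since $k+1<\dim T$, we get $A\wedge B_{m+1}=0$.
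\end{proof}

\begin{lem}\label{lem:two}
Let $k+3\leq m<n$. If $a_{m-3}(1)=0$ and $a_{m-3}(2)=a_m(2)$, then $a_{m+1}(2)=a_m(2)$.
\end{lem}

\begin{proof}
Choose generic $f_1,\dots,f_4\in T=V_{m+1}$. For nonempty $J\subseteq[4]$, let $Y_J$ be the space of $2$-forms annihilating $B_{m+1}/\langle f_i:i\in J\rangle$. By hypothesis, all projections between these spaces are bijective.

Let $Y$ consist of the $z\in\ext^2T$ whose image modulo $f_i$ lies in $Y_{\{i\}}$ for $i=1,2,3$. No nonzero $2$-form is divisible by three independent vectors, so $Y$ injects into $Y_{[4]}$. Conversely, the four lifts of an element of $Y_{[4]}$ to the spaces $Y_{\{i\}}$ agree pairwise modulo $\langle f_i,f_j\rangle$. Comparing coefficients in a basis containing $f_1,\dots,f_4$, they come from a single $z\in\ext^2T$.

Thus $\dim Y=a_m(2)$ and $f_4\wedge Y\wedge B_{m+1}=0$. But $Y$ does not depend on $f_4$, and $k+2<\dim T$. Hence $Y\wedge B_{m+1}=0$. The inequality $a_{m+1}(2)\leq a_m(2)$ follows from $a_m(1)=0$.
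\end{proof}

\section{Cross-annihilating subspaces}\label{sec:cross}

\subsection{Colliding forms}
Let $1\leq j\leq k-2$. Let $W$ have a basis indexed by $I=[k+j-1]$, and let $F$ have a basis $f_S$ indexed by $S\in\binom Ij$. Choose signs in
\[
\beta=\sum_S\pm\, e_{I\setminus S}\wedge f_S
\]
so that $e_S\wedge\beta=e_I\wedge f_S$. Put $B=\ext^kW+\langle\beta\rangle$. For $j=1$ this is, up to signs of the $f_i$, the limit as $t\to0$ of the span of $e_I$ and $(e_1+tf_1)\wedge\dots\wedge(e_k+tf_k)$.

\begin{lem}\label{lem:block}
In any space containing $W\oplus F$, the subspace $B$ is self-annihilating and $\tau(B)=j+1$. The space $K=(\Ann B)_{j+1}$ has $\dim K\geq\binom{\dim F+1}2$ and $\tau(K)\geq k$. If $j=1$ and the ambient dimension is $n$, then
\[
\dim(\Ann B)_d=\tbinom nd-2\tbinom{n-k}d+\tbinom{n-2k}d.
\]
\end{lem}

\begin{proof}
Grade by the number of factors from $W$. Products of two elements of $B$ have $W$-degree at least $2k-2>\dim W$, so they vanish.

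The annihilator of $\ext^kW$ is the part of $W$-degree at least $j$. Everything of $W$-degree greater than $j$ annihilates $\beta$. A form $\sum e_S\wedge y_S$ of $W$-degree $j$ does so exactly when $\sum f_S\wedge y_S=0$. Hence $\tau(B)=j+1$, and $K$ is spanned by $\ext^{j+1}W$ and the forms $e_S\wedge f_S$ and $e_S\wedge f_{S'}+e_{S'}\wedge f_S$.

A form of degree less than $k$ that annihilates $\ext^{j+1}W$ lies in $\ext^{k-1}W$. If it also annihilates every $e_S\wedge f_S$, it is zero.

For $j=1$, the quotient by $\Ann B$ has dimension $\binom{n-k}d$ in $W$-degree $0$. Its part of $W$-degree $1$ is isomorphic to $(F)_d\subseteq\ext(V/W)$, of dimension $\binom{n-k}d-\binom{n-2k}d$.
\end{proof}

\subsection{The upper bound}
The next result resembles the bounds of M\"ors \cite{Mo} and Frankl (see \cite{FW}) for nontrivial cross-intersecting families. Put
\[
S_0=\{1,2\}\cup\{2i-1:3\leq i\leq k\}.
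\]

\begin{prop}\label{prop:cross}
Let $k\geq3$ and $n\geq2k$. If $B\subseteq\ext^kV$ has $\tau(B)\geq2$ and $S_0\notin\Delta(B)$, then
$\dim(\Ann B)_{k-1}+\dim B\leq h(n+1,k)$.
\end{prop}

\begin{proof}
Put $c_m=\binom{n-m}{k-2}$ and $\alpha_m=\alpha_m(1)$. The claim is equivalent to
\begin{equation}\label{eq:goal}
r_n(k-1)\geq\binom{n-k}{k-1}+\sum_{m=k+1}^{2k}c_m+\dim B-2.
\end{equation}
Since $\tau(B)\geq2$, the $\alpha_m$ sum to $k$. By Lemma~\ref{lem:one}, the indices $m\geq k+2$ with $\alpha_m>0$ form an interval, possibly empty, starting at $k+2$.

\smallskip
\emph{Case 1: $\dim B=1$.} Write $B_m=\langle x_m\rangle$. By \eqref{eq:top}, $\alpha_{k+1}=0$, so $\alpha_{k+2}>0$. The alternating form $(v,v')\mapsto v\wedge v'\wedge x_{k+2}$ has even rank, and its radical has dimension $a_{k+2}(1)=k-\alpha_{k+2}$. Hence $\alpha_{k+2}\geq2$.

The pairing $(y,y')\mapsto y\wedge y'\wedge x_m$ shows that $r_m(j)=r_m(m-k-j)$. For $m\geq k+3$ and $j=m-k-1$, we therefore have $r_m(j)=r_m(1)$, $r_{m-1}(j)=1$, and $r_{m-1}(j-1)=r_{m-1}(1)$. So \eqref{eq:rec} gives $\alpha_m(m-k-1)=\alpha_m$. By \eqref{eq:sum},
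\[
r_n(k-1)\geq\binom{n-k}{k-1}+\sum_{m\geq k+2}\alpha_m\omega_m,
\]
where $\omega_{k+2}=c_{k+2}$, and $\omega_m=c_m+\binom{n-m}{2k-m}$ for $m\geq k+3$. The $\omega_m$ are nonincreasing, since $\omega_{k+3}=\omega_{k+2}$. The last sum is thus at least
\[
2\omega_{k+2}+\sum_{m=k+3}^{2k}\omega_m=\sum_{m=k+2}^{2k}\left(c_m+\binom{n-m}{2k-m}\right)=\sum_{m=k+1}^{2k}c_m,
\]
which proves \eqref{eq:goal}.

\smallskip
\emph{Case 2: $\dim B\geq2$.} By shiftedness, $a:=\alpha_{k+1}=\dim B_{k+1}-1$ is positive. The terms of \eqref{eq:sum} with $j=1$ contribute at least
\[
ac_{k+1}+\sum_{m=k+2}^{2k+1-a}c_m\ \geq\ \sum_{m=k+1}^{2k}c_m+a-1,
\]
as $c_{k+1}>c_{k+2}$. It remains to show that the terms with $j=m-k\geq2$ contribute at least $\dim B-\dim B_{k+1}$.

By \eqref{eq:top}, these terms count the $(k-1)$-sets $T$ such that the first $k$ elements of $[n]\setminus T$ form a member of $\Delta(B)$ not contained in $[k+1]$. We inject the sets $S\in\Delta(B)$ with $S\not\subseteq[k+1]$ into these $T$, by a reflection in the manner of \cite{FF}.

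Let $w_S(i)=2|S\cap[i]|-i$. Since $S\not\succeq S_0$, we have $w_S(2i-2)\geq2$ for some $i\geq3$, while $w_S(n)\leq0$. So the last $b$ with $w_S(b)=1$ satisfies $b\geq5$, and $w_S\leq0$ after $b$. Put $T=S\,\triangle\,[b]$. Then $|T|=k-1$, and $b$ is the last point where $w_T=-1$, so the map is injective.

Every initial segment of $[n]$ contains at least as many elements of $[n]\setminus T$ as of $S$. Hence the first $k$ elements of $[n]\setminus T$ form a member of $\Delta(B)$. Finally $|T\cap[k+1]|\geq2$. This follows from $b\geq5$ if $b\leq k+1$, and from $S\not\subseteq[k+1]$ otherwise.
\end{proof}

\section{Self-annihilating subspaces with covering number three}\label{sec:main}

In Sections~\ref{sub:ml} and \ref{sub:ol}, $k$ is sufficiently large and $n>2k$. Call a self-annihilating $L\subseteq\ext^kV$ \emph{nearly full} if $\dim L\geq(1-k^{-7})\binom{n-1}{k-1}$.

\subsection{Main lemma}\label{sub:ml}

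\begin{lem}\label{lem:stab}
If $L$ is nearly full, then $\dim L/\ell\leq2k^{-3}\binom{n-1}{k-1}$ for some nonzero $\ell\in V$.
\end{lem}

\begin{proof}
Put $D=\dim L$, $s=\binom{n-1}{k-1}$, $u=\lceil3\log_2k\rceil$, and $\gamma=\binom{n-u-1}{k-u}$. Expanding ratios of binomial coefficients gives
\[
\gamma\leq2^{1-u}s\leq2k^{-3}s,\qquad \tbinom{n-u-1}{k-1}\geq3^{-u}s\geq k^{-5}s,\qquad \gamma\leq(1-\tfrac1k)\tbinom{n-u-1}{k-1}.
\]
By Theorem~\ref{thm:KZ}, every intersecting family of $D$ sets has a \emph{popular} point, avoided by fewer than $\gamma$ members. Since $\binom{n-4}{k-1}\geq s/8$, we also have
\begin{equation}\label{eq:big}
D>\tbinom{n-2}{k-2}+\tbinom{n-3}{k-2}+\tbinom{n-4}{k-2}+3\gamma.
\end{equation}

We seek $\ell$ with $\dim L/\ell<\gamma$. It suffices to achieve
\begin{equation}\label{eq:gap}
\dim L/\ell\leq\tbinom{n-3}{k-2}+2\gamma.
\end{equation}
Indeed, take $e_1=\ell$ and an order in which monomials without $e_1$ lead. Exactly $\dim L/\ell$ members of the initial family avoid $1$. By \eqref{eq:big} and \eqref{eq:gap}, no point other than $1$ can be popular.

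Say that $L$ is \emph{$m$-graded} if, for some basis, $L=\bigoplus G_T\wedge e_T$ with $T\subseteq\{m+1,\dots,n\}$ and $G_T\subseteq\ext\langle e_1,\dots,e_m\rangle$. Every $L$ is $n$-graded. We argue by induction on $m\geq2$.

\smallskip
\emph{The case $m=2$.} Each nonzero $G_T$ is either a line in $\langle e_1,e_2\rangle$ or a whole exterior power of this plane. Color the lines that occur with colors $1$ and $2$, and replace each line of color $i$ by $\langle e_i\rangle$. The result is a monomial subspace. Its family is intersecting, since lines attached to disjoint sets $T$ coincide. If some $j\geq3$ is popular, take $\ell=e_j$.

Otherwise, let $\nu$ count the members that avoid $1$ and do not arise from lines. For every coloring, one of the two colors is used by fewer than $\gamma-\nu$ sets $T$. Order the lines, and let $\ell$ span the last one whose predecessors are used by fewer than $\gamma-\nu$ sets. Its successors are then also used by fewer than $\gamma-\nu$ sets. So $\dim L/\ell<2\gamma$, giving \eqref{eq:gap}. (If no lines occur, take $\ell=e_1$.)

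\smallskip
\emph{The inductive step.} Let $m\geq3$ and $0\neq e\in\langle e_1,\dots,e_m\rangle$. Change basis within this span so that $e=e_m$, and identify $V/e$ with the span of the other basis vectors. Then
\[
L'=(L/e)\oplus(L\cap(e))
\]
is self-annihilating, $(m-1)$-graded, and of dimension $D$. By induction, $\dim L'/\ell<\gamma$ for some $\ell$. If $\ell\in\langle e\rangle$ we are done. Otherwise the plane $\Pi=\langle\ell,e\rangle$ satisfies
\[
\dim L/\Pi<\gamma,\qquad \dim(L\cap(e))<\gamma+\tbinom{n-2}{k-2}.
\]
Repeat this with a vector of $\langle e_1,\dots,e_m\rangle$ outside $\Pi$. Unless we are done, we obtain a plane $\Pi'\neq\Pi$ with $\dim L/\Pi'<\gamma$. The subspace $L_0=L\cap(\Pi)\cap(\Pi')$ has codimension less than $2\gamma$ in $L$.

If $\Pi\cap\Pi'=0$, then $L_0/e$ lies in the ideal generated by $\ell\wedge\Pi'$. Hence $\dim L_0/e\leq\binom{n-3}{k-2}+\binom{n-4}{k-2}$, which contradicts \eqref{eq:big}. So $\Pi\cap\Pi'$ is a line $\langle\ell'\rangle$. Now $L_0/\ell'$ is divisible by a decomposable $2$-form, and $\ell'$ satisfies \eqref{eq:gap}.
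\end{proof}

\subsection{Other lemmas}\label{sub:ol}
For nonzero $\ell\in V$, put $A_\ell=\{y\in\ext^{k-1}(V/\ell):\ell\wedge y\in L\}$. If $L$ is self-annihilating, then
\begin{equation}\label{eq:split}
\dim L=\dim A_\ell+\dim L/\ell,\qquad A_\ell\subseteq\Ann(L/\ell).
\end{equation}

\begin{lem}\label{lem:S0}
If $L$ is nearly full and $\dim L/\ell\leq k^{-2}\binom{n-1}{k-1}$, then $S_0\notin\Delta(L/\ell)$.
\end{lem}

\begin{proof}
Consider the $(k-1)$-subsets of $\{3,\dots,n-1\}$ containing at most half of each initial segment of that set. By the ballot theorem, there are at least $\frac1k\binom{n-3}{k-1}\geq\frac1{4k}\binom{n-1}{k-1}$ of them. Each is disjoint from some $S\preceq S_0$. If $S_0\in\Delta(L/\ell)$, none belongs to $\Delta(A_\ell)$, and \eqref{eq:split} contradicts near fullness.
\end{proof}

When $n$ is large, a subspace of dimension $h(n,k)$ is far from nearly full. We will show that its generic quotients of dimension about $3k$ are nearly full all the same.

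\begin{lem}\label{lem:quot}
Let $n>k^{3/2}$, and let $L$ be self-annihilating with $\tau(L)\geq3$ and $\dim L\geq h(n,k)$. Then $L_{3k}$ and $L_{3k+1}$ are nearly full.
\end{lem}

\begin{proof}
Put $p=k/n$ and $\Delta=\Delta(L)$. Draw $k-1$ points in two halves. Each half meets a prescribed $k$-set with probability at least $1-e^{-kp/3}$. So, for an absolute constant $c>0$,
\begin{equation}\label{eq:low}
|\Delta|\geq h(n,k)\geq c\,p\min(1,kp)^2\tbinom nk.
\end{equation}

We first show that $\tau(L_{10k})\geq3$. By \eqref{eq:low}, $|\Delta|>4p^3\binom nk$, so some $S\in\Delta$ has $s_3\geq5$. Thus $[k+2]\setminus\{3,4\}\in\Delta$. In the notation of Section~\ref{sec:quot} for $L$, this gives $a_{k+1}(1)\leq2$ and $a_{k+2}(2)\leq2k+1$. Lemma~\ref{lem:one} now gives $a_{k+2}(1)\leq1$ and $a_{k+3}(1)=0$, whence $a_{k+3}(2)\leq2k+2$. From then on $a_m(2)$ is nonincreasing, and it ends at $a_n(2)=0$. By Lemma~\ref{lem:two}, it drops at least once in every three steps while positive. So $a_{10k}(2)=0$.

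It follows that every $S\in\Delta$ has $s_3\leq10k$. To see this, write a form with leading monomial $e_S$ as $\sum y_T\wedge e_T$, where $T\subseteq[n]\setminus[10k]$ and $y_T\in\ext V_{10k}$. For $T=S\setminus[10k]$, we have $y_{T'}=0$ for all $T'\subsetneq T$. The coefficient of $e_T$ in products with elements of $L$ then shows that $y_T\neq0$ annihilates $L_{10k}$. So $y_T$ has degree at least $3$.

Let $w=\lceil\log^2k\rceil$. Suppose that every $S\in\Delta$ has $s_i<w+4i$ for some $i\geq2$. Treating $i\leq3$ and $i\geq4$ separately,
\[
|\Delta|\Big/\tbinom nk\leq(w+12)^2p^2\min(1,10kp)+\sum_{i\geq4}\tbinom{w+4i}ip^i .
\]
The sum is $O(w^4p^4)$. As $p<k^{-1/2}$, this contradicts \eqref{eq:low}.

So some $S\in\Delta$ has $s_i\geq w+4i$ for all $i\geq2$. By shiftedness, $\Delta$ contains every $T$ with $t_1=1$ and $t_i\leq w+4i$ for all $i\geq2$. Let $m\in\{3k,3k+1\}$, and let $T$ be a random $k$-subset of $[m]$ containing $1$. Hoeffding's inequality for sampling without replacement gives $\Pr(t_i>w+4i)\leq e^{-(w+4i)/100}$. These probabilities sum to less than $k^{-7}$, so $L_m$ is nearly full.
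\end{proof}

\begin{lem}\label{lem:lift}
Suppose that $n>3k$, and that $L_{3k}$ and $L_{3k+1}$ are nearly full. Then $S_0\notin\Delta(L/\ell)$ for some nonzero $\ell\in V$.
\end{lem}

\begin{proof}
Put $\eta=k^{-2}\binom{3k-1}{k-1}$. For $m\geq3k$, call a line $\ell\subseteq V_m$ an \emph{apex} of $L_m$ if $\dim(L_m/\ell)_{3k-1}\leq\eta$. The image of an apex in a generic quotient of dimension at least $3k$ is an apex. There is at most one apex, since two would give $\dim L_{3k}\leq\binom{3k-2}{k-2}+2\eta$. By Lemma~\ref{lem:stab}, one exists for $m=3k$ and for $m=3k+1$.

Suppose that apexes exist for $m-1$ and $m$, where $3k<m<n$. For generic $e\in V_{m+1}$, let the plane $\Pi_e$ be the preimage of the apex of $L_{m+1}/e$. Both $\Pi_e$ and $\Pi_f$ map onto the apex of $L_{m+1}/\langle e,f\rangle$, so they lie in a $3$-space and meet. Lemma~\ref{lem:glue} gives a line $\ell$ lying in $\Pi_g$ for generic $g$. A generic $(3k-1)$-dimensional quotient of $V_{m+1}/\ell$ factors through such a $V_{m+1}/\Pi_g$. So $\ell$ is an apex of $L_{m+1}$.

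By induction, $L$ has an apex $\ell$. Applying Lemma~\ref{lem:S0} to $L_{3k}$ and the image of $\ell$ gives $S_0\notin\Delta((L/\ell)_{3k-1})$. As $S_0\subseteq[3k-1]$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For the upper bound, we may assume $\dim L\geq h(n,k)$. We claim that $S_0\notin\Delta(L/\ell)$ for some $\ell$. If $n\leq k^{3/2}$, then
\[
h(n,k)\geq\left(1-2e^{-k(k-1)/n}\right)\tbinom{n-1}{k-1},
\]
so $L$ is nearly full and Lemmas~\ref{lem:stab} and \ref{lem:S0} apply. If $n>k^{3/2}$, use Lemmas~\ref{lem:quot} and \ref{lem:lift}.

If $v$ annihilates $L/\ell$, then $\ell\wedge v$ annihilates $L$. Hence $\tau(L/\ell)\geq2$. Now Proposition~\ref{prop:cross} in $V/\ell$, together with \eqref{eq:split}, gives $\dim L\leq h(n,k)$.

For the construction, let $k\geq3$ and $V=\langle e\rangle\oplus V'$. Take $B,K\subseteq\ext V'$ from Lemma~\ref{lem:block} with $j=1$, and put
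\[
L=B\oplus\left(e\wedge(\Ann B)_{k-1}\right).
\]
This is self-annihilating and has dimension $h(n,k)$. Suppose that $y_0+e\wedge y_1$ has degree at most $2$ and annihilates $L$, where $y_0,y_1\in\ext V'$. Then $y_1\in\Ann B$, so $y_1=0$. Also $y_0$ annihilates $K\wedge\ext^{k-3}V'$, and hence annihilates $K$. Since $\tau(K)\geq3$, we get $y_0=0$. \qed

\section{Larger covering numbers}\label{sec:EL}

In this section we prove Theorem~\ref{thm:EL}.

\subsection{The upper bound}
We count S-pairs, following Buchberger and Schreyer; see \cite{AHH} for the exterior setting. Let $E=\ext V$, and view a basis of $L$ as a vector $x\in E^r$. Then $M=Ex\cong E/\Ann L$. Grade $M$ so that $x$ has degree $0$, and order monomials by position and then lexicographically.

Fix $j\geq0$. Choose $g_1=x,g_2,\dots,g_{N_j}\in M$ whose leading monomials are the minimal generators of the initial module in degrees at most $j$. Take a free module with basis $\eta_a$. Let $Z$ and $Z_0$ be the kernels of the maps sending $\eta_a$ to $g_a$ and to its leading monomial, respectively. The module $Z_0$ has one generator for each variable in each leading monomial, and at most one for each pair of leading monomials. So it has at most
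\[
s_j=(k+j)N_j+\tbinom{N_j}2
\]
generators.

Give $e_S\eta_a$ as its weight the formal commutative product of $e_S$ and the leading monomial of $g_a$. Then $Z_0$ is graded by weight, and the top-weight part of any element of $Z$ lies in $Z_0$. Thus $\dim Z_d\leq\dim(Z_0)_d$. For $d\leq j$ equality holds, so each weight-homogeneous element of $(Z_0)_d$ is the top-weight part of an element of $Z$. Let $Z'$ and $Z_0'$ be the submodules generated in degrees at most $j$. It follows that $\dim Z'_d\geq\dim(Z'_0)_d$ for all $d$. Therefore both
\[
\dim(Z/Z')_d\quad\text{and}\quad\dim(Z_0)_d-\dim Z_d
\]
are at most $s_j\binom n{d-j-1}$, provided that $d=j+1$ or $j<d\leq n/2$.

For $d=j+1$, the second quantity is $N_{j+1}-N_j$. Put $u_j=N_j+k+j$. Then $s_0=k$, $u_1\leq2k+2$, $s_j\leq u_j^2/2$, and $u_{j+1}\leq u_j+1+u_j^2/2$. By induction, $s_j\leq(2k+2)^{2^j}$.

Write $g_a=y_ax$ with $y_1=1$. The map $\eta_a\mapsto y_a$ sends $Z$ onto $\Ann L$. If $\tau(L)\geq t=j+1$, it sends $Z'$ to zero. Hence
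\[
\dim L\leq\dim(\Ann L)_k\leq(2k+2)^{2^{t-1}}\tbinom n{k-t}.
\]
For $t=k$ this needs no restriction on $n$, and so bounds $m(k)$.

\subsection{The lower bound}
Let $1\leq j\leq k-2$, and take $B,K\subseteq\ext(W\oplus F)$ from Lemma~\ref{lem:block}. Let $L'\subseteq\ext^{k-j-1}V'$ be self-annihilating with $\tau(L')=k-j-1$. On $W\oplus F\oplus V'$, the subspace $L=B\oplus(K\wedge L')$ is self-annihilating.

We claim that $\tau(L)=k$. Since $L$ is bigraded by $W\oplus F$ and $V'$, it suffices to consider $y\in\Ann L$ of bidegree $(a,b)$ with $a+b<k$. If $y\neq0$, then $a\geq j+1$ because $y$ annihilates $B$. So $a<\tau(K)$ and $b<\tau(L')$. In this bidegree, multiplication against $K\wedge L'$ is a tensor product of two injective maps, and $y=0$ after all.

Thus
\[
m(k)\geq\dim B+\dim K\cdot m(k-j-1),\qquad \dim K\geq\tfrac12\tbinom{k+j-1}j^2.
\]
For $k=3$ and $j=1$, we have $\dim B=2$ and $\dim K=9$, so $m(3)\geq11$. In general $m(i)\geq1$, as $\ext^i$ of a $(2i-1)$-dimensional space shows. Iterating with $j$ fixed gives
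\[
\log m(k)\geq\left(\tfrac{2j}{j+1}-o(1)\right)k\log k.
\]
Since $j$ is arbitrary, the theorem follows. \qed

\end{document}
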